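# A short proof that the descent algebra of type $D_{2m+1}$ has Loewy length $m+2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Bonnafé–Pfeiffer and Saliola stated in the title. For the upper bound, we give each face of the reflection arrangement an odd weight between $-1$ and $2m+1$, and show that multiplication by the radical raises the weight. For the lower bound, we compute one coefficient of a power of one element. The proof uses no primitive idempotents and no quivers, and it works over every field of characteristic other than $2$.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system and $k$ a field. For $J\subseteq S$, let $x_J\in kW$ be the sum of the minimal length representatives of the cosets $wW_J$. Solomon [13] showed that the $x_J$ form a basis of a subalgebra $\Sigma_k(W)$ of $kW$, the *descent algebra*. Its *Loewy length* is the least $\ell$ with $(\operatorname{rad}\Sigma_k(W))^\ell=0$.

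**Previous results.** Over $\mathbb Q$, the Loewy length was found in type $A$ by Garsia–Reutenauer [9] and Atkinson [2]. Bonnafé and Pfeiffer [7] found it in all other irreducible types except $D_{2m+1}$, $m\ge2$. For that type they proved the lower bound $m+2$, building on their calculation in type $B$ [7, Corollary 5.9].

Saliola [12] proved the matching upper bound when $\operatorname{char}k$ does not divide $|W|$. His proof is the only one I know. It rests on a complete system of primitive orthogonal idempotents of the face algebra, and on a $W$-equivariant surjection onto that algebra from the path algebra of its quiver, both taken from [11]. It then excludes arrows from the quiver of the descent algebra by a case analysis, and bounds the lengths of the remaining paths.

**Theorem.** *Let $m\ge1$ and let $k$ be a field with $\operatorname{char}k\neq2$. Then $\Sigma_k(D_{2m+1})$ has Loewy length $m+2$.*

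**What is new.**

- The upper bound follows from one counting lemma about products of faces (Section 3). This replaces the idempotents, the quivers, the equivariant surjection and the analysis of paths.
- The lower bound is a direct calculation that does not pass through type $B$ (Section 4).
- The theorem covers the odd characteristics dividing $|W|$, which [7] and [12] do not. Characteristic $2$ is a true exception for all $m\ge2$, as the final remark shows.

The only fact about descent algebras that we quote is Bidigare's description of them in terms of faces, which is also the starting point of [12].

**Borrowed ideas.** Bounding the Loewy length by filtering a basis is the method used in type $A$; see [4, Lemma 6]. The parity of block sizes, and the change of signs on an even block, appear in [12, §6]. The symmetry in Step 2 of our lemma is a form of the normalizer invariance in [7, §4.A]. Section 4 uses the binary encoding of repeated riffle shuffles [5, 10] and the generating function of the Prouhet–Thue–Morse signs [1].

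## 2. Faces and the radical

Put $n=2m+1$. The group $W$ of type $D_n$ acts on $\mathbb R^n$ by permuting the coordinates and changing an even number of signs. Its *roots* are the linear forms $\pm v_i\pm v_j$ with $i\ne j$.

The *face* $[v]$ of a vector $v$ is the set of vectors at which every root has the same sign ($+$, $0$ or $-$) as at $v$. Let $\Phi_F$ be the set of roots that vanish on a face $F$. The product of $F=[v]$ and $H=[v']$ is $FH=[v+\eta v']$ for small $\eta>0$. Thus the roots in $\Phi_F$ take their signs on $FH$ from $H$, and all other roots take their signs from $F$. In particular,
$$\Phi_{FH}=\Phi_F\cap\Phi_H. \tag{1}$$
The faces form a monoid $\mathcal F$ with identity $[0]$, on which $W$ acts by automorphisms. Let $A=(k\mathcal F)^W$ be the algebra of $W$-invariant elements of the monoid algebra.

**Bidigare's theorem** ([6]; see [8, Theorem 7]). *The algebra $A$ is anti-isomorphic to $\Sigma_k(W)$. The orbit sum of the face of the fundamental chamber with stabilizer $W_J$ corresponds to $x_J$.*

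This matches two bases with integer structure constants, so it holds over every field. We may therefore work in $A$.

Let $R$ be the set of elements $a=\sum_H a_HH$ of $A$ such that
$$\sum_{H:\ \Phi_H=\Psi}a_H=0\qquad\text{for every set }\Psi\text{ of roots}. \tag{2}$$
By (1), the map $H\mapsto\Phi_H$ induces a homomorphism from $A$ to the monoid algebra of sets of roots under intersection, and $R$ is its kernel. That monoid algebra is commutative and spanned by idempotents, so it is a product of copies of $k$ and has no nonzero nilpotent elements. Hence $R$ is an ideal containing $\operatorname{rad}A$.

We shall prove that
$$R^{m+2}=0\qquad\text{and}\qquad R^{m+1}\ne0.$$
The first statement forces $R=\operatorname{rad}A$, recovering the known description of the radical [13, 3]. The two together therefore prove the theorem.

## 3. The upper bound

The *blocks* of a face $F=[v]$ are the classes of $\{1,\dots,n\}$ under the relation $|v_i|=|v_j|$. A block is *null* if it has at least two elements and $v$ vanishes on it. There is at most one null block.

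These notions depend only on $\Phi_F$. Indeed, distinct $i,j$ lie in a common block exactly when at least one of the two roots $v_i\pm v_j$ is in $\Phi_F$, and in a common null block exactly when both are.

Each root in $\Phi_F$ involves two coordinates from a single block $B$; we say that it *lives on* $B$. The roots of $\Phi_F$ living on $B$ cut out the zero subspace of $\mathbb R^B$ if $B$ is null, and a line otherwise. So the common kernel $X_F$ of $\Phi_F$ is a direct sum of lines, one in $\mathbb R^B$ for each non-null block $B$.

Give each block a *weight* as follows.

| | odd size | even size |
|---|:---:|:---:|
| non-null | $1$ | $2$ |
| null | $-1$ | $0$ |

Let $\operatorname{wt}(F)$ be the sum of the weights of the blocks of $F$. The weight of a block is at most its size and has the same parity as its size. Hence
$$\operatorname{wt}(F)\text{ is odd},\qquad \operatorname{wt}(F)\le n,\qquad \operatorname{wt}([0])=-1. \tag{3}$$

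**Lemma.** *Let $a\in R$, and let $F,G$ be faces with $\operatorname{wt}(G)\le\operatorname{wt}(F)$. Then the coefficient of $G$ in $Fa$ is zero.*

*Proof.* We may assume that $G=FH$ for some face $H$. Then $\Phi_G\subseteq\Phi_F$. So each block $B$ of $F$ is a union of blocks of $G$, which we call its *pieces*, and the pieces of a non-null block are non-null.

*Step 1: only even blocks split, and they split in two.* The total weight of the pieces of $B$ is congruent to $|B|$ modulo $2$. It is at least $1$ if $B$ is non-null, and at least $-1$ if $B$ is null. The weight of $B$ is the least integer satisfying these conditions. Since $\operatorname{wt}(G)\le\operatorname{wt}(F)$, every $B$ must therefore weigh exactly as much as its pieces together.

By the table, either $B$ is also a block of $G$ and of the same kind (null or non-null), or $B$ has even size and splits into two pieces, with weights
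$$2=1+1\qquad\text{or}\qquad 0=1+(-1).$$
Counting non-null pieces, we see that $X_F\cap\mathbb R^B$ has codimension $1$ in $X_G\cap\mathbb R^B$ if $B$ splits, and codimension $0$ otherwise. So the roots of $\Phi_F$ living on $B$, restricted to $X_G$, span a space of dimension $1$ if $B$ splits, and are zero otherwise.

Let $B_1,\dots,B_r$ be the blocks that split, where $r=0$ is allowed. Choose $\alpha_i\in\Phi_F\setminus\Phi_G$ living on $B_i$. We have shown that
$$\text{on }X_G\text{, every root in }\Phi_F\text{ is zero or a multiple of some }\alpha_i. \tag{4}$$

*Step 2: symmetry.* Let
$$E=\{H\in\mathcal F:\ \Phi_F\cap\Phi_H=\Phi_G\}.$$
Each $H\in E$ lies in $X_G$, and no $\alpha_i$ vanishes on it. Divide $E$ into $2^r$ sets $E_\sigma$, for $\sigma\in\{+,-\}^r$, according to the signs of $\alpha_1,\dots,\alpha_r$ on $H$.

By (4), these signs determine the signs on $H$ of all roots in $\Phi_F$, so they determine $FH$. Conversely, they can be read off from $FH$. By (1), every $H$ with $FH=G$ belongs to $E$. Hence $\{H:FH=G\}$ is one of the sets $E_\sigma$.

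Let $t_i$ negate the coordinates in $B_i$. It belongs to $W$ because $|B_i|$ is even. It negates the roots of $\Phi_F$ living on $B_i$ and fixes the other roots of $\Phi_F$. So it maps $E_\sigma$ bijectively onto $E_{\sigma'}$, where $\sigma'$ is $\sigma$ with its $i$-th sign reversed.

Since $a$ is $W$-invariant, the sum $c=\sum_{H\in E_\sigma}a_H$ is therefore independent of $\sigma$. It equals the coefficient of $G$ in $Fa$. Finally, membership of $H$ in $E$ depends only on $\Phi_H$, so (2) gives
$$2^rc=\sum_{H\in E}a_H=0.$$
Thus $c=0$. ∎

All weights of faces are odd, so by the lemma, right multiplication by an element of $R$ raises the weight by at least $2$. Starting from the identity $[0]$, we find that a product of $j$ elements of $R$ involves only faces of weight at least $2j-1$. By (3), no face has weight $2m+3$ or more. Hence $R^{m+2}=0$.

## 4. The lower bound

Put
$$u=\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,[\varepsilon].$$
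This element is $W$-invariant, because $W$ preserves the product of the coordinates. The faces $[\varepsilon]$ and $[-\varepsilon]$ have the same vanishing roots, and they have opposite coefficients because $n$ is odd. So $u\in R$. We show that $u^{m+1}\ne0$.

On $\{\pm1\}^n$ a root takes only the values $0$ and $\pm2$. Since $2^j>2^{j-1}+\dots+1$, any $\varepsilon^{(0)},\dots,\varepsilon^{(m)}\in\{\pm1\}^n$ satisfy
$$[\varepsilon^{(m)}]\cdots[\varepsilon^{(1)}][\varepsilon^{(0)}]=\bigl[\,2^m\varepsilon^{(m)}+\dots+2\varepsilon^{(1)}+\varepsilon^{(0)}\bigr].$$
Let $Q$ be the set of odd integers of absolute value less than $2^{m+1}$. Each $q\in Q$ is uniquely of the form $\sum_{j=0}^m2^j\delta_j$ with $\delta_j=\pm1$. Put $\tau(q)=\delta_0\cdots\delta_m$. Then
$$u^{m+1}=\sum_{v\in Q^n}\tau(v_1)\cdots\tau(v_n)\,[v].$$

Consider the face
$$P=\{v:\ v_1>v_2=v_3>v_4=v_5>\dots>v_{2m}=v_{2m+1}>0\}.$$
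For $v\in P\cap Q^n$ the paired signs multiply to $1$, leaving $\tau(v_1)$. If $v_1=2h+1$, there are $h$ positive odd integers below $v_1$, so there are $\binom hm$ choices for the other coordinates. The coefficient of $P$ in $u^{m+1}$ is therefore the image in $k$ of the integer
$$N=\sum_{h=0}^{2^m-1}\tau(2h+1)\binom hm.$$

For positive $q=2h+1\in Q$ we have $\delta_m=1$, and $h$ is the sum of the powers $2^j$ with $j<m$ and $\delta_j=1$. Hence
$$\sum_{h=0}^{2^m-1}\tau(2h+1)\,(1+z)^h=\prod_{j=0}^{m-1}\bigl((1+z)^{2^j}-1\bigr).$$
The factor with index $j$ has lowest term $2^jz$. Comparing coefficients of $z^m$ gives
$$N=2^{0+1+\dots+(m-1)}=2^{m(m-1)/2},$$
which is nonzero in $k$. Thus $R^{m+1}\ne0$, and the theorem is proved. ∎

**Remark (characteristic 2 must be excluded).** In any characteristic, (2) shows that $F$ does not occur in $Fa$ for $a\in R$. So multiplication by $R$ strictly shrinks the sets $\Phi_F$. Hence $R$ is nilpotent and equals $\operatorname{rad}A$.

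Now let $\operatorname{char}k=2$, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. Then $b=\sum_i([e_i]+[-e_i])$ lies in $R$. In the expansion of $b^{n-1}$, the chamber $v_1>\dots>v_{n-1}>|v_n|$ arises only from the term $[e_1]\cdots[e_{n-1}]$. So $b^{n-1}\neq0$, and the Loewy length is at least $2m+1$. This exceeds $m+2$ when $m\ge2$.
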